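# Lefschetz and connectedness theorems for the fundamental group of Berkovich spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fulton–Hansen connectedness theorem, and the surjectivity part of the Lefschetz hyperplane theorem, for the topological fundamental group of Berkovich analytifications. The coverings may be infinite and the residue characteristic is arbitrary. It follows that every projective hypersurface of dimension at least 2, and every irreducible subvariety of $\mathbf P^N$ of dimension greater than $N/2$, has simply connected analytification. For normal ample divisors in abelian varieties of dimension at least 3, we obtain the Lefschetz isomorphism for tempered fundamental groups.

## Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. How much of Lefschetz theory holds for the topological space $X^{an}$ attached to a projective variety over $K$? The problem is discussed in Payne's survey [P]. The hyperplane theorem holds with rational coefficients, and an example given there shows that it can fail with integer coefficients. Shen [Sh] proved a homotopical version for Jacobians of curves.

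We treat the fundamental group. For a degeneration over a complex disc, $\pi_1(X^{an})$ is a quotient of the fundamental group of a nearby complex fibre, so the classical theorems apply. In positive residue characteristic there is no such comparison. The algebraic theorems of Grothendieck [SGA 2] and of Fulton and Hansen [FH] then control only the finite quotients of $\pi_1(X^{an})$. Finite quotients need not detect a fundamental group: Hu and Wu [HW] have constructed complex projective surfaces whose fundamental group is infinite and has trivial profinite completion. To my knowledge, simple connectedness of $X^{an}$ was not known even for smooth surfaces in $\mathbf P^3$ over $\mathbf C_p$.

Section 1 collects reminders on coverings. Section 2 contains the central result, the *constancy theorem* 2.2: the monodromy of a covering along the fibres of a proper family does not vary. One inclusion comes from compactness. The other comes from Berkovich's trace map, applied to the infinite covering itself.

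Sections 3 and 4 deduce the *Lefschetz theorem* 3.1, the *connectedness theorem* 4.1 and *simple connectedness in small codimension* (4.2). The geometric reductions there, by lines through a point and by the ruled join, are those of Deligne [De] and Fulton–Lazarsfeld [FL]. Section 5 treats abelian varieties by means of the difference map, as Debarre [Db] does for algebraic coverings. Section 6 states what is left open. In particular, complete intersections whose codimension is at least their dimension are **not** covered.

## 1. Reminders

A *variety* is an integral separated $K$-scheme of finite type. Coverings of a scheme $X$ mean topological coverings of $X^{an}$. They carry the induced analytic structure.

**1.1.** We use the following facts.

(a) The space $X^{an}$ is Hausdorff, locally compact and locally connected. It is connected if $X$ is connected, and normal if $X$ is normal. Proper morphisms give proper maps, surjective morphisms give surjective maps, and dense open subschemes give dense open subsets. The fibre over a point $b$ is the analytification of the algebraic fibre over the completed residue field $\mathscr H(b)$. In particular, a finite radicial surjection gives a homeomorphism [B1, §3.4].

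(b) A connected normal analytic space stays connected when a nowhere dense closed analytic subset is removed. This is the Riemann extension theorem [B1, §3.3], applied to idempotents. Thus a connected covering of a normal variety stays connected over every dense open subscheme.

(c) If $X$ is projective, $X^{an}$ is locally contractible and has the homotopy type of a finite complex [HL, Ch. 14]. Hence $\pi_1(X^{an})$ is finitely generated and classifies coverings.

Facts (a) and (b) also hold over the fields $\mathscr H(b)$. We shall use as well that the $K$-points of a dense open subset of a variety $X$ are dense in $X(K)$ for the metric topology.

**1.2.** Let $\Gamma$ be a discrete group. A *$\Gamma$-torsor* is a principal covering with group $\Gamma$, acting on the right. Let $T$ be a torsor over a connected, locally connected space, and let $t\in T$. The *monodromy group* at $t$ is
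$$\{\gamma\in\Gamma:\ t\gamma\text{ lies in the connected component of }t\}.$$
The component of $t$ is a torsor under this subgroup. So $T$ is connected if and only if the monodromy group is $\Gamma$.

**Lemma 1.3.** *Let $T$ be a $\Gamma$-torsor on a locally compact Hausdorff space, and let $C$ be a compact, connected, locally connected subspace. Let $H$ be the monodromy group of $T|_C$ at $t$. There are an open neighbourhood $U$ of $C$ and an open and closed $H$-subtorsor $S\subset T|_U$ containing $t$.*

*Consequently, if $C'\subset U$ is connected and locally connected, the monodromy group of $T|_{C'}$ at any point of $S|_{C'}$ is contained in $H$.*

*Proof.* The component of $t$ defines a section of $T/H$ over $C$. A section of a sheaf over a compact subset of a locally compact Hausdorff space extends to a neighbourhood [Go, II.3.3.1]. The image of a section of a covering is open and closed. Take for $S$ its inverse image in $T$. ∎

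## 2. The constancy theorem

The following is an analytic counterpart of [EGA IV, 15.6.5]. There is no compactness hypothesis.

**Proposition 2.1.** *Let $q:W\to B$ be a smooth separated morphism of good Hausdorff $K$-analytic spaces, of pure relative dimension $d$. Let $s_0,s_1$ be sections of $q$. The set of $b\in B$ for which $s_0(b)$ and $s_1(b)$ lie in the same connected component of $W_b$ is open.*

*Proof.* Choose a prime $\ell$ invertible in the residue field. Put $\Lambda=\mathbf Z/\ell$ and identify it with $\mu_\ell$. We use two theorems of Berkovich.

- The stalk of $R^iq_!\Lambda$ at a geometric point $\bar b$ is $H^i_c(W_{\bar b},\Lambda)$ [B2, 5.3.1].
- There is a trace map $R^{2d}q_!\Lambda\to\Lambda$, compatible with base change and composition. It is an isomorphism when the geometric fibres are nonempty and connected [B2, 7.2.1].

Thus the stalk of $\mathscr F=R^{2d}q_!\Lambda$ at $\bar b$ is the free $\Lambda$-module on the connected components of $W_{\bar b}$.

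Fix $b$. Near $s_i(b)$, the morphism $q$ factors through an étale morphism to $B\times\mathbf A^d$. After shrinking $B$ and translating, we may assume that this morphism sends $s_i$ to the zero section. It induces an isomorphism of completed residue fields at $s_i(b)$, so it is a local isomorphism there [B2, 3.4.1]. Shrinking $B$ again, we obtain an open subset $\Omega_i\subset W$ which contains $s_i(B)$ and is isomorphic over $B$ to the product of $B$ with an open polydisc.

The trace map of $\Omega_i\to B$ is an isomorphism. Let $e_i\in\mathscr F(B)$ be the image of the section with trace 1. At every geometric point $\bar b'$, the germ of $e_i$ is the basis element corresponding to the component of $s_i(\bar b')$. The locus where the germs of $e_0$ and $e_1$ agree is open. This proves the assertion for geometric fibres.

Finally, $W_{b'}$ is the topological quotient of $W_{\bar b'}$ by the Galois group of $\mathscr H(b')$. The component of $W_{\bar b'}$ through a rational point is Galois stable, so it is the inverse image of a component of $W_{b'}$. Hence the conditions for $W_{b'}$ and for $W_{\bar b'}$ are equivalent. ∎

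**Theorem 2.2 (constancy theorem).** *Let $B$ be a variety and let $q:W\to B$ be proper and flat, with geometrically normal and geometrically connected fibres. Let $\sigma$ be a section contained in the smooth locus of $q$, and let $T$ be a $\Gamma$-torsor on $W$. For $t\in\sigma^*T$ above $b\in B^{an}$, denote by $N(t)$ the monodromy group of $T|_{W_b}$ at $t$. Then $N(t)$ is constant on each connected component of $\sigma^*T$.*

*Proof.* Fix $\gamma\in\Gamma$. We show that the condition $\gamma\in N(t)$ is open and closed. This is local on $B^{an}$, so choose a local section $b\mapsto t(b)$ of $\sigma^*T$.

Apply Lemma 1.3 to the compact fibre $W_b$ and the point $t(b)$, obtaining $U$ and $S$. For $b'$ near $b$, we have $W_{b'}\subset U$ by properness and $t(b')\in S$ by continuity. Therefore $N(t(b'))\subset N(t(b))$. This shows that the condition is closed.

Suppose now that $\gamma\in N(t(b))$. Let $W^{sm}$ be the smooth locus of $q$. The points $t(b)$ and $t(b)\gamma$ lie in the same component of the normal space $T|_{W_b}$. By 1.1(b), they lie in the same component of $T|_{W_b^{sm}}$. The morphism $T|_{W^{sm}}\to B^{an}$ is smooth and separated. Proposition 2.1, applied to its local sections $t$ and $t\gamma$, gives $\gamma\in N(t(b'))$ for $b'$ near $b$. ∎

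**Corollary 2.3.** *In the situation of 2.2, suppose that $T$ is connected and that $\sigma^*T$ is trivial. Then $T$ is connected over every fibre of $q$.*

*Proof.* Choose a global section $t$ of $\sigma^*T$. By 2.2, the group $N=N(t(b))$ does not depend on $b$. The component $S_b$ of $T|_{W_b}$ through $t(b)$ is an $N$-torsor, so the $S_b$ define a set-theoretic section of $T/N$ over $W^{an}$.

This section is continuous. Indeed, let $S$ be the extension of $S_b$ given by 1.3. For $b'$ near $b$ we have $S_{b'}\subset S|_{W_{b'}}$, and equality holds because both are $N$-torsors. The connected covering $T/N$ therefore has a section, and $N=\Gamma$. ∎

To apply these results in positive characteristic, we need a standard reduction.

**Lemma 2.4.** *Let $q:V\to B$ be a proper surjective morphism of varieties, with $V$ normal and geometrically connected generic fibre. There are a dense open subset $B_0\subset B$ and finite radicial surjections*
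$$B'\to B_0,\qquad V'\to V\times_BB',$$
*with $B'$ a variety, such that $V'\to B'$ is flat with geometrically normal and geometrically connected fibres. A given section contained in the smooth locus of $q$ can be lifted to a section contained in the smooth locus of $V'\to B'$.*

*Proof.* Let $F$ be the generic fibre, over $E=K(B)$. For a finite purely inseparable extension $E'/E$, let $F'$ be the normalization of $(F_{E'})_{red}$. It is the normalization of the normal scheme $F$ in a purely inseparable extension of its function field. Hence $F'\to F$ is finite, radicial and surjective.

Over the perfect closure of $E$, a normal scheme of finite type is geometrically normal. Descending from there, we find $E'$ such that $F'$ is geometrically normal over $E'$. Moreover, $F'\to F_{E'}$ is an isomorphism over the smooth locus of $F$. All these properties spread out over a dense open subset of the base [EGA IV, §§8–9]. ∎

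**Corollary 2.5.** *Let $q:V\to B$ be as in 2.4, and let $T$ be a connected $\Gamma$-torsor on $V$. There are a normal subgroup $N\subset\Gamma$ and a dense open subset $B_0\subset B$ such that $T|_{V_b}$ has monodromy group $N$ for every $b\in B_0(K)$.*

*If $q$ has a section $\sigma$ in its smooth locus with $\sigma^*T$ trivial, then $N=\Gamma$.*

*Proof.* Take $V'\to B'$ as in 2.4, and let $D\subset V'$ be its smooth locus. By 1.1(a) and (b), $T$ stays connected on $V'$ and on $D$.

Apply 2.2 to $V'\times_{B'}D\to D$, with the diagonal section and the torsor pulled back from the first factor. The restriction of this torsor to the section is $T|_D$, which is connected. So $N(t)$ is a constant subgroup $N$. It is normal because $N(t\gamma)=\gamma^{-1}N(t)\gamma$. Since $D\to B'$ is surjective, the first assertion follows. The second is 2.3 applied to $V'\to B'$. ∎

## 3. Comparison of $\pi_1(Y^{an})$ and $\pi_1(V^{an})$

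**Theorem 3.1 (Lefschetz theorem).** *Let $V$ be a normal projective variety and $f:V\to\mathbf P^M$ a morphism. Let $L$ be a linear subspace of codimension less than $\dim f(V)$, and put $Y=f^{-1}(L)$. Then*
$$\pi_1(Y^{an})\longrightarrow\pi_1(V^{an})$$
*is surjective. In particular, this holds for every effective ample Cartier divisor $Y$ when $\dim V\ge2$.*

The scheme $Y$ is nonempty and connected by Bertini's connectedness theorem [FL, §2]. We must show that a connected torsor $T$ on $V$ stays connected on $Y$. As in [SGA 2, X], we pass through the neighbourhoods of $Y$. By Lemma 1.3, it suffices to prove the following.

**Lemma 3.2.** *Every open neighbourhood $U$ of $Y^{an}$ contains $C^{an}$ for some connected closed subscheme $C\subset V$ over which $T$ is connected.*

*Proof.* Put $m=\dim f(V)$. If $m=1$, then $Y=V$ and there is nothing to prove. Assume $m\ge2$.

**1°) Reduction to lines, when $\dim V=m$.** After shrinking $L$, we may suppose that it is defined by $m-1$ linear forms. They have no common zero on the compact set $V^{an}\setminus U$, and this remains true after a small change of coefficients. Make such a change, and add two further forms, so that the resulting $m+1$ forms have no common zero on $f(V)$.

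We obtain a surjective, generically finite morphism $\rho:V\to\mathbf P^m$ and a line $\lambda_0$ with $\rho^{-1}(\lambda_0)^{an}\subset U$. The same inclusion holds for all lines close to $\lambda_0$. It is therefore enough to find lines $\lambda$ arbitrarily close to $\lambda_0$ such that $T$ is connected over $\rho^{-1}(\lambda)$.

**2°) Lines through a point.** There is a closed subset $Z\subset\mathbf P^m$ of codimension at least 2 such that $\rho$ is finite over $\Omega=\mathbf P^m\setminus Z$. Let $\rho_1:V_1\to\Omega$ be the normalization of $\Omega$ in the separable closure of $K(\mathbf P^m)$ in $K(V)$. The morphism $\rho^{-1}(\Omega)\to V_1$ is finite, radicial and surjective. By 1.1, we may regard $T$ as a connected torsor on $V_1$.

Choose $o\in\Omega(K)$ over which $\rho_1$ is étale, and a point $x$ above $o$. The lines through $o$ which miss $Z$ form a dense open subset $B$ of $\mathbf P^{m-1}$. Put
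$$W=\{(v,\lambda)\in V_1\times B:\ \rho_1(v)\in\lambda\}.$$
This is an open subset of the blow-up of $V_1$ at the smooth points $\rho_1^{-1}(o)$. Hence $W$ is a normal variety, birational to $V_1$, and it is proper over $B$. The pullback of $T$ to $W$ is connected, since it is connected over a dense open subset by 1.1(b).

The section $\sigma(\lambda)=(x,\lambda)$ lies in the smooth locus of $W\to B$, because $\rho_1$ is étale at $x$. The generic fibre is irreducible and has a rational point, so it is geometrically connected. Finally, $\sigma^*T$ is trivial because $\sigma$ is contracted to the point $x$.

By 2.5, $T$ is connected over $\rho_1^{-1}(\lambda)$, and hence over $\rho^{-1}(\lambda)$, for all $\lambda$ in a dense open subset of $B$. We can take $o$ arbitrarily close to a point of $\lambda_0$, and then take such a line $\lambda$ close to $\lambda_0$. This proves 3.2, and with it 3.1, when $\dim V=m$.

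**3°) The general case.** Suppose $\dim V>m$ and argue by induction on $\dim V$. A general hyperplane section $V'$ of $V$, in any projective embedding, is irreducible and normal [Se]. The torsor $T$ is connected on $V'$ by the case already treated. Every nonempty fibre of $f$ has positive dimension, so $f(V')=f(V)$. Apply the induction hypothesis to $V'$. ∎

**Remark 3.3.** Normality cannot simply be omitted. Identify two points of $\mathbf P^2$, and take an ample curve missing the resulting singular point. The identification creates a loop which does not come from the curve.

## 4. Application to subvarieties of projective space

**Theorem 4.1 (connectedness theorem).** *Let $V$ be a normal projective variety, and let $f:V\to\mathbf P^N\times\mathbf P^N$ be a morphism with $\dim f(V)>N$. Let $\Delta$ be the diagonal. Then $f^{-1}(\Delta)$ is connected, and*
$$\pi_1\bigl(f^{-1}(\Delta)^{an}\bigr)\longrightarrow\pi_1(V^{an})$$
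*is surjective.*

*Proof.* Write $f=(f_1,f_2)$, and let $P\to V$ be the bundle of lines in $f_1^*\mathscr O(-1)\oplus f_2^*\mathscr O(-1)$. It is a normal projective variety, with a natural morphism $g:P\to\mathbf P^{2N+1}$ satisfying $\dim g(P)=\dim f(V)+1$.

The linear subspace $L=\{x_i=y_i,\ 0\le i\le N\}$ has codimension $N+1$, and $g^{-1}(L)$ maps isomorphically onto $f^{-1}(\Delta)$. A connected covering of $V$ stays connected on $P$, since $P^{an}\to V^{an}$ is a proper surjection with connected fibres. Now apply 3.1 to $g$ and $L$. ∎

A scheme of pure dimension $n$ is *connected in codimension one* if any two irreducible components can be joined by a chain of components whose successive intersections have dimension $n-1$.

**Theorem 4.2.** *Let $X\subset\mathbf P^N$ be a closed subscheme of pure dimension $n>N/2$ which is connected in codimension one. Then $X^{an}$ is simply connected.*

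*Proof.* We may assume that $X$ is reduced. Let $T$ be a $\Gamma$-torsor on $X$. We construct a section.

**1°) $X$ is irreducible.** Let $\nu:X'\to X$ be the normalization. Choose a component $S$ of $\nu^*T$. It is a torsor under a subgroup $H\subset\Gamma$. On the normal variety $X'\times X'$, the $(H\times H)$-torsor $S\boxtimes S$ is connected, because its monodromy group contains $H\times1$ and $1\times H$. By 4.1, it stays connected over $D=X'\times_XX'$.

A point of $(S\boxtimes S)|_D$ determines two points $t_1,t_2\in T$ above the same point of $X^{an}$. Write $t_2=t_1\delta$. The function $\delta$ is locally constant, hence constant, and it equals 1 at a diagonal pair $(s,s)$.

Evaluating $\delta$ at $(s,sh)$ shows that $H=1$. Thus $S$ defines a continuous lift $\tau:X'^{an}\to T$ of $\nu$. Any two points of $X'^{an}$ with the same image in $X^{an}$ come from a point of $D^{an}$, so they have the same image under $\tau$. Since $\nu^{an}$ is a surjection of compact Hausdorff spaces, $\tau$ descends to a continuous section of $T$.

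**2°) The general case.** Let $X_i$ be the irreducible components. By 1°), there is a section $\tau_i$ of $T$ over each $X_i$. Each intersection $X_i\cap X_j$ is nonempty and connected, by 4.1 applied to the product of the normalizations. Hence $\tau_j=\tau_i\gamma_{ij}$ on it, for a constant $\gamma_{ij}\in\Gamma$.

Choose a tree on the set of components whose edges $jk$ satisfy $\dim(X_j\cap X_k)=n-1$. Multiplying the sections by elements of $\Gamma$, we may arrange that $\gamma_{jk}=1$ on every edge.

For such an edge and any $i$, the set $X_i\cap X_j\cap X_k$ is nonempty, because $n+(n-1)\ge N$. Therefore $\gamma_{ij}=\gamma_{ik}$. It follows that $\gamma_{ij}=\gamma_{ii}=1$ for all $i,j$, and the sections glue. ∎

Complete intersections of positive dimension are connected in codimension one [SGA 2, III 3.7]. We thus obtain:

**Corollary 4.3.** *A projective complete intersection whose dimension exceeds its codimension has simply connected analytification, whatever its singularities. This includes every hypersurface of dimension at least 2.*

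**Corollary 4.4.** *Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let $\mathscr X$ be a proper strictly semistable $R$-scheme whose geometric generic fibre is connected and embeds in $\mathbf P^N$ with dimension greater than $N/2$. Then the dual complex of the special fibre is simply connected.*

Indeed, this complex is a deformation retract of the analytification of the geometric generic fibre [B3, §5].

**Remarks 4.5.**

(a) The inequality in 4.2 must be strict, as a Tate curve in $\mathbf P^2$ shows.

(b) Theorems 3.1 and 4.1 also apply to André's tempered coverings [A]. A connected tempered covering of $V$ is dominated by a connected topological covering of a connected finite étale covering $V'$. Applying the theorem to $V'$ shows that the tempered covering stays connected over $Y$, respectively over $f^{-1}(\Delta)$.

## 5. Application to abelian varieties

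**Theorem 5.1.** *Let $A$ be an abelian variety of dimension at least 3, and let $Y\subset A$ be a normal ample divisor. Then:*

(i) *$\pi_1(Y^{an})$ is abelian;*

(ii) *$\pi_1(Y^{an})\to\pi_1(A^{an})$ is surjective with finite kernel;*

(iii) *$\pi_1^{temp}(Y)\to\pi_1^{temp}(A)$ is an isomorphism.*

We shall use Grothendieck's theorem that an ample divisor in a smooth projective variety of dimension at least 3 has the same étale fundamental group as the variety [SGA 2, XII 3.5].

*Proof.* The divisor $Y$ is connected and normal, hence irreducible. Put $\Gamma=\pi_1(Y^{an})$ and consider
$$q:Y\times Y\to A,\qquad (y,y')\mapsto y-y'.$$
The first projection identifies the fibre over $a$ with $Y\cap(Y+a)$. This is the zero scheme of a section of an ample line bundle on $Y$. So all geometric fibres of $q$ are nonempty and connected.

(i) Let $T$ be the universal covering of $Y^{an}$. Apply 2.5 to $q$ and the connected torsor $T\boxtimes T$. The monodromy group of a general fibre is a normal subgroup $N\subset\Gamma\times\Gamma$. By 3.1, $N$ surjects onto the first factor.

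The fibre over $0$ is the diagonal, whose monodromy group is the diagonal subgroup. There are general points of $A(K)$ arbitrarily close to $0$. By 1.3 and the normality of $N$, the group $N$ is contained in the diagonal subgroup, and hence equals it. The diagonal subgroup is therefore normal in $\Gamma\times\Gamma$, which means that $\Gamma$ is abelian.

(ii) Surjectivity is 3.1. Since $\Gamma$ is finitely generated and abelian, it remains to show that every $\mathbf Z$-torsor $\alpha$ on $Y$ comes from $A$. Put $\beta=pr_1^*\alpha-pr_2^*\alpha$.

For every $r\ge1$, the reduction of $\alpha$ modulo $r$ is an algebraic étale covering, by GAGA. By Grothendieck's theorem, it comes from a class $c\in H^1_{\text{ét}}(A,\mathbf Z/r)$. The Künneth formula on $A\times A$ gives $\beta\bmod r=q^*c$. Thus the monodromy of $\beta$ on a geometric fibre of $q^{an}$ lies in $r\mathbf Z$ for all $r$, and so vanishes.

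The Galois group acts on the trivializations of $\beta$ over a geometric fibre through a continuous homomorphism to $\mathbf Z$, which must be zero. Hence $\beta$ is trivial on every fibre of $q^{an}$, and by 1.3 on a neighbourhood of every fibre. As $q^{an}$ is proper with connected fibres, $\beta$ descends to a torsor on $A$. Restricting to $Y\times\{y'\}$ for some $y'\in Y(K)$, we see that $\alpha$ is the restriction of a translate of this torsor.

(iii) By Grothendieck's theorem, the connected pointed finite Galois étale coverings $Y'$ of $Y$ correspond to those, $A'$, of $A$. Each $A'$ is an abelian variety by the theorem of Lang and Serre, and $Y'$ is a normal ample divisor in it.

Let $G(Y')$ be the group of the universal topological covering of $Y'^{an}$ over $Y^{an}$, and define $G(A')$ likewise. The tempered fundamental groups are the inverse limits of these discrete groups [A, Ch. III]. By (ii), $G(Y')\to G(A')$ is surjective, with finite kernel $F(Y')\subset\pi_1(Y'^{an})$.

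By (i), $G(Y')$ is finitely generated and virtually abelian, hence residually finite. Choose a finite quotient of it which dominates $\mathrm{Gal}(Y'/Y)$ and into which $F(Y')$ injects. This quotient defines a finite Galois étale covering $Y''$ dominating $Y'$, and the map $F(Y'')\to F(Y')$ is trivial. The two inverse systems are therefore isomorphic as pro-groups, and their limits are isomorphic topological groups. ∎

## 6. Problems

The method of Section 4 stops at the inequality $2n>N$. It leaves the following question unanswered in positive residue characteristic.

**Problem 6.1.** Let $X$ be a projective complete intersection of dimension $n\ge2$ and codimension at least $n$. Is $X^{an}$ simply connected?

By [SGA 2, XII 3.5], its fundamental group has no nontrivial finite quotient. For a general ambient variety, 4.5(b) gives only the connectedness half of the following statement.

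**Problem 6.2.** Let $Y$ be a smooth ample divisor in a smooth projective variety $V$ of dimension at least 3. Is $\pi_1^{temp}(Y)\to\pi_1^{temp}(V)$ an isomorphism?

The answer is affirmative for projective spaces, by 4.3 and Grothendieck's theorem, and for abelian varieties, by 5.1.
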